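\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ccH}{\check{\mathcal{H}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fF}{\mathfrak{F}}
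\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\uk}{\underline{k}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\sca}[1]{[\![#1]\!]}
\DeclareMathOperator{\colim}{colim}

\title[A short proof of the stable cohomology splitting]{A short proof of the stable cohomology splitting of moduli of branched covers of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hurwitz stack, stable cohomology, configuration space, factorisation homology}
\subjclass[2020]{14H10, 14H30, 55R80}

\begin{document}
\begin{abstract}
Bianchi proved that the stable rational cohomology of the Hurwitz stack $\mathcal H_{g,d}$ splits according to intermediate covers. We derive this splitting from the fact that restricting a cover to twice its branch divisor is a smooth morphism of stacks. The argument needs no factorisation homology and gives a canonical isomorphism. We also prove the required homological stability directly, by elementary spectral sequence arguments, instead of invoking the theorems of Landesman--Levy. Bianchi's description of the summands by factorisation homology is recovered at the end.
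\end{abstract}
\maketitle

\section{Introduction}
Let $\cH_{g,d}$ be the stack of degree $d$ maps $\theta\colon C\to L$, where $C$ and $L$ are connected smooth complex projective curves of genera $g$ and $0$. The purpose of this article is to give a simpler proof of the main theorem of \cite{Bia}, which decomposes the stable rational cohomology of $\cH_{g,d}$ along the following strata.

\begin{nota}
Let $\ccH_{g,d}\subseteq\cH_{g,d}$ be the open substack of maps having a simple branch value. For $h\ge0$ and a divisor $e<d$ of $d$, let $\fF_{h,e}\ccH_{g,d}\subseteq\ccH_{g,d}$ be the locus of maps that factor through a degree $e$ map $D\to L$ with $D$ of genus $h$, and through no map to $L$ of degree strictly between $e$ and $d$. We set
\[
\rho(h,e,d)=(h+e-1)(d/e-1),\qquad \upsilon(g,l,h)=g-1-(h-1)l.
\]
\end{nota}

\begin{athm}[Bianchi]\label{thm:A}
For every $d\ge2$ there are $I_d,J_d>0$ such that, for all $g\ge1$ and all $i<(2(g+d-1)-J_d)/I_d$,
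\[
H^i(\cH_{g,d};\bQ)\cong\bigoplus_{h\ge0,\ e\mid d,\ e<d}H^{i-4\rho(h,e,d)}(\fF_{h,e}\ccH_{g,d};\bQ).
\]
\end{athm}

We also reprove the companion result identifying the summands. Here $\fp_{h,e}$ is the universal source curve over $\cH_{h,e}$, and $\cA(l)$ is the graded commutative algebra recalled in Subsection \ref{subsec:B}.

\begin{athm}[Bianchi]\label{thm:B}
For every $l\ge2$ there are $I_l,J_l>0$ with the following property. Let $g,e\ge1$ and $h\ge0$, and put $d=el$ and $n=2\upsilon(g,l,h)$. Then there is a map of rational spectra
\[
R\Gamma\Big(\cH_{h,e};\Big(\int_{\fp_{h,e}}\cA(l)\Big)_n\Big)\to R\Gamma(\fF_{h,e}\ccH_{g,d};\bQ)
\]
that is an isomorphism on $H^i=\pi_{-i}$ for $i<(n-J_l)/I_l$.
\end{athm}

As in \cite{Bia}, the splitting comes down to an extension problem. Let $\cT$ be the stack of towers $C\to D\to L$ with given genera and degrees, and let $\cT^\circ$ be the open part where $C\to D$ has full symmetric monodromy. One must extend stable cohomology classes from $\cT^\circ$ to $\cT$. Bianchi does so by constructing a chain map out of factorisation homology, using exit path models, a path lifting analysis and weighted counts of lifts. He then applies the theorem of Landesman--Levy on the stable homology of Hurwitz modules \cite{LL2}, which builds on \cite{LL1}. We replace both steps.

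\emph{Restriction to the branch divisor.} Send a cover $C\to D$ with branch divisor $\xi$ to its restriction over the finite scheme $2\xi$. This is a smooth morphism $\cT\to\cL$ onto a stack of ``local covers''. The strata of $\cL$ are rationally just coloured configuration spaces, so homological stability makes the composite
\[
\cT^\circ\hookrightarrow\cT\to\cL
\]
a stable cohomology isomorphism. Every stable class on $\cT^\circ$ therefore comes from $\cL$, and in particular extends to $\cT$.

\emph{Moving pairs of branch values.} Let $x_t$ be the operation adding two branch values with monodromy the transposition $t$. The hard point in homological stability is that, for covers with full monodromy, inverting one $x_t$ inverts all of them. We show that $x_s-x_t$ is nilpotent on each homology group, by letting the added pairs move over the surface. This uses only the Serre spectral sequence of a bundle of open surfaces.

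The stability theorem is proved in Section \ref{sec:stability}. A reader who takes it as known, as \cite{Bia} does, needs only Section \ref{sec:stacks} and Subsections \ref{subsec:comparison} and \ref{subsec:A} for Theorem \ref{thm:A}.

\begin{rem}
From \cite{Bia} we keep the finest factorisation of a cover, the use of towers and the stratification by ramification type. The count of factorisations in Lemma \ref{lem:P} is also the one underlying Bianchi's chain map. No result of \cite{Bia} is assumed. We do not revisit Theorems D and E of that article, which are separate computations of factorisation homology.

That deformations of a cover are local at the branch values is a classical principle, see for instance \cite{BeM}. The stack $\cL$ plays a role similar to Kazarian's classifying spaces of multisingularities, compare \cite{KL}.
\end{rem}

\begin{rem}
Our stability result, Theorem \ref{thm:stability}, is essentially a special case of \cite{LL2}; the contribution here is its proof. Subsection \ref{subsec:vanishing} adapts the method of \cite{EVW,BM}. The strategy of first taking the cone of all stabilisation maps and then removing them one at a time is from \cite{LL1}. Lemma \ref{lem:rack} is the averaging argument of Etingof--Gra\~na \cite{EG}; see \cite{RW} for the rational homology of the group completion in the case of the disc.

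The closest precedent we know for Subsection \ref{subsec:nilpotence} is the work of Wen \cite{Wen}, who inserts branch values along orbit configuration spaces to obtain annihilation bounds for the disc in degrees at most $2$. We make no attempt at good constants; for sharp ranges on the disc see \cite{Ma}.
\end{rem}

\subsection*{Conventions}
All homology and cohomology is rational. Stacks are of finite type over $\C$, and their cohomology is taken in the classical topology, i.e.\ it is that of the underlying homotopy type. We use Leray spectral sequences, Thom--Gysin sequences and transfers freely. In particular, removing a closed substack of complex codimension at least $m$ from a smooth stack does not change $H^i$ for $i<2m-1$.

Partitions $\lambda\vdash l$ are identified with conjugacy classes in the symmetric group $\fS_l$, and $N(\lambda)$ is $l$ minus the number of parts. A statement about $H_i$ or $H^i$ holds \emph{in the stable range for $k$} if it holds for $i<(k-J)/I$, where $I\ge1$ and $J>0$ depend \emph{only on $l$}. These constants may grow from one statement to the next.

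\section{Hurwitz stacks and local covers}\label{sec:stacks}
We fix $g,d,h,e$ and abbreviate
\[
l=d/e\ge2,\qquad n=2\upsilon(g,l,h),\qquad b=2(g+d-1),\qquad\rho=\rho(h,e,d).
\]

\subsection{Towers}
Let $\cT=\cT_{h,e}$ be the stack of towers $C\to D\to L$ of curves of genera $g,h,0$, with maps of degrees $l$ and $e$. The branch divisor $\xi\subset D$ of $C\to D$ is the zero scheme of the discriminant, and it has degree $n$.

The normal sheaf of a finite map of smooth curves is torsion, of length the degree of the branch divisor. Deformations of such a map over a given deformation of the target are thus unobstructed. Hence $\cH_{g,d}$ and $\cB:=\cH_{h,e}$ are smooth of dimensions $b-3$ and $2(h+e-1)-3$, and $\cT\to\cB$ is smooth of relative dimension $n$. This gives
\begin{equation}\label{eq:numerics}
\dim\cH_{g,d}-\dim\cT=2\rho,\qquad n=b-2l(h+e-1)\ge b-4\rho.
\end{equation}
Let $\cT^\circ\subseteq\cT$ be the locus where $C\to D$ has monodromy group $\fS_l$. It is open, because a small deformation of a cover leaves it topologically unchanged outside small discs around the branch values. Let $\kappa\colon\cT\to\cH_{g,d}$ be given by composition, and let $\cV_e$ be the union of all $\fF_{h',e'}\ccH_{g,d}$ with $e'\le e$.

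\begin{lem}\label{lem:towers}
\begin{enumerate}
\item The map $\kappa$ is finite.
\item The loci $\fF_{h,e}\ccH_{g,d}$ partition $\ccH_{g,d}$, and $\cV_e$ is open. The map $\kappa$ is a homeomorphism from $\cU=\cU_{h,e}:=\kappa^{-1}(\cV_e)$ onto $\fF_{h,e}\ccH_{g,d}$, which is closed in $\cV_e$.
\item We have $\cU=\cT^\circ\cap\kappa^{-1}(\ccH_{g,d})$, and the complement of $\kappa^{-1}(\ccH_{g,d})$ in $\cT$ has codimension at least $n/2$.
\end{enumerate}
\end{lem}
\begin{proof}
Factorisations of $\theta\colon C\to L$ correspond to partitions of a general fibre that are invariant under the monodromy group $G\subseteq\fS_d$.

(1) The map $\kappa$ is representable with finite fibres, so it remains to check the valuative criterion of properness. Take a family $C\to L$ over a discrete valuation ring and a factorisation of its generic fibre. The only possible extension is the normalisation $D$ of $L$ in the intermediate function field. The trace makes $\cO_D$ a direct summand of the $\cO_D$-module $\cO_C$, and this persists on the geometric special fibre. A direct summand subring of a normal domain is normal. So $D$ is a family of smooth curves, as required.

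(2) If $\theta\in\ccH_{g,d}$, then $G$ contains a transposition. Declare $i\sim j$ if $i=j$ or $(i\,j)\in G$. This is an invariant equivalence relation, and by transitivity all its classes have size at least $2$. A transposition preserving a partition into blocks of size at least $2$ is supported in one block. Hence $\sim$ refines every invariant partition of this kind, and defines a unique \emph{finest} factorisation $C\to D\to L$ with $\deg(C\to D)>1$.

The map $\theta$ lies in $\fF_{h,e}\ccH_{g,d}$ exactly when its finest factorisation lies in $\cT_{h,e}$. Thus $\cV_e$ is the complement in $\ccH_{g,d}$ of the images of the finitely many non-empty $\cT_{h',e'}$ with $e<e'<d$, and it is open by (1). The finite map $\cU\to\cV_e$ has one point in the fibre over each point of $\fF_{h,e}\ccH_{g,d}$, and none elsewhere.

(3) If $C\to L$ has a simple branch value, then so does $C\to D$. The tower is then the finest factorisation if and only if $C\to D$ has no intermediate cover. By the argument in (2), applied to $C\to D$, this means that its monodromy group contains all transpositions.

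Now fix $D\to L$ and suppose that $C\to L$ has no simple branch value. Away from the branch locus of $D\to L$, every point of the pushforward of $\xi$ to $L$ has multiplicity at least $2$. There are at most $n/2$ such points, and they determine $C\to D$ up to finitely many choices.
\end{proof}

\subsection{Restriction to the doubled branch divisor}
Assume $n\ge1$ for the rest of the section. Let $p\colon\cS\to\cB$ be the $n$th fibrewise symmetric power of the universal curve $D$.

\begin{defn}
Let $\cL'$ be the stack parametrising a point $(D\to L,\xi)$ of $\cS$ together with a finite locally free map $Z\to2\xi$ of degree $l$ whose discriminant vanishes on the subscheme $\xi\subset2\xi$. We define
\[
r\colon\cT\to\cL',\qquad(C\to D\to L)\mapsto(D\to L,\ \xi,\ C\times_D2\xi).
\]
\end{defn}

The stack $\cL'$ is algebraic and of finite type. Indeed, it is the quotient of an affine scheme over $\cS$, parametrising multiplication tables on $\cO_{2\xi}^{\,l}$, by the smooth group scheme $\mathrm{GL}_l(\cO_{2\xi})$.

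\begin{lem}\label{lem:smooth}
The map $r$ is smooth.
\end{lem}
\begin{proof}
We use the infinitesimal criterion. Let $R'\to R$ be a surjection of Artin local $\C$-algebras, let $C\to D\to L$ be a tower over $R$, and let $(D'\to L',\xi',Z')$ lift its image to $R'$.

Every fibre of $C\to D$ over a closed point is the spectrum of a product of rings $\C[w]/(w^m)$, and such a product is generated by one element. By Nakayama's lemma there is an affine open $U\subset D$ containing $\xi$ over which $C$ is defined by a monic polynomial $f(w)$ of degree $l$. Lift $w$ to a function on $Z'$. It generates $\cO_{Z'}$, so $Z'$ is defined by a monic $f'\in\cO_{2\xi'}[w]$, which agrees with $f$ in $\cO_{2\xi}[w]$.

Let $U'\subset D'$ be the open set corresponding to $U$. Since
\[
\cO(U')\to\cO(U)\times_{\cO_{2\xi}}\cO_{2\xi'}
\]
is surjective, $f$ and $f'$ have a common monic lift $\tilde f$. The discriminant of $\tilde f$ lies in the ideal of $\xi'$. It generates this invertible ideal modulo nilpotents, and hence generates it. So $\tilde f$ defines a cover of $U'$ with branch divisor $\xi'$ and restriction $Z'$. Away from $\xi$ the cover $C\to D$ is \'etale and lifts uniquely. Gluing the two pieces gives the required lift $C'\to D'$.
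\end{proof}

\begin{nota}
We let $\cL=\cL_{h,e}$ be the image of $r$. It is open in $\cL'$ and smooth over $\cB$.
\end{nota}

\subsection{Ramification types}
The \emph{type} of $C\to D$ is its set of branch values, each coloured by the class $\lambda\vdash l$ of its local monodromy. It can be read off from $Z$. Let $\uk=(k_\lambda)$ record the number of points of each non-trivial colour, let $k=\sum k_\lambda$, and let $k_1$ be the number of simple branch values. Since $\sum k_\lambda N(\lambda)=n$, we have
\begin{equation}\label{eq:k1}
k_1\ge n-2(n-k).
\end{equation}
Let $\cT_{\uk}\subseteq\cT$ and $\cL_{\uk}\subseteq\cL$ be the corresponding reduced loci, and let $\Conf_{\uk}\to\cB$ be the bundle of $\uk$-coloured configurations on $D$.

By the Riemann existence theorem, $\cT_{\uk}\to\Conf_{\uk}$ is locally trivial with fibre a finite groupoid, and whether a type occurs depends only on $\uk$. Having at least $k$ branch values is an open condition, and $\uk$ is locally constant where $k$ is constant. So the loci $\cL_{\uk}$ stratify $\cL$.

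\begin{lem}\label{lem:strata}
Each non-empty $\cL_{\uk}$ is smooth of codimension $n-k$ in $\cL$. The map $\cL_{\uk}\to\Conf_{\uk}$ is locally trivial with fibre $B\Aut(Z)$, where the identity component of $\Aut(Z)$ is unipotent of dimension $n$. In particular it is an isomorphism on cohomology.
\end{lem}
\begin{proof}
Near a point of multiplicity $a$ in $\xi$, with local coordinate $z$, the cover is a disjoint union of maps $z=w^m$. Thus the type determines $Z\to2\xi$ up to isomorphism, and the components of $Z$ are given by
\[
\C[z]/(z^{2a})\to\C[w]/(w^{2am}),\qquad z\mapsto w^m.
\]
Over $\Conf_{\uk}$ the family of schemes $2\xi$ is locally constant, which gives local triviality and smoothness. The codimension can be computed after pulling back along the smooth map $r$, where it is $n-k$.

Since $2a\ge2$, we have $w^m\ne0$. An automorphism of a component over $2\xi$ therefore has the form $w\mapsto\zeta w+\cdots$ with $\zeta^m=1$, and those with $\zeta=1$ form a unipotent group. This is the reason for doubling $\xi$. The Lie algebra of this group is the annihilator of $w^{m-1}$, of dimension $m-1$, and these numbers add up to $n$. Finally, $B\Aut(Z)$ has the homotopy type of the classifying space of a finite group, so it is rationally acyclic.
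\end{proof}

\section{A stability result}\label{sec:stability}
This section is purely topological. Let $F$ be a compact connected oriented surface with non-empty boundary, and let $\Conf_k(F)$ be the space of $k$-element subsets of its interior. Let $Q\subset\partial F$ be a finite union of disjoint closed intervals, one of which is called $Q_0$.

\begin{defn}
Let $G\subseteq\fS_l$ be a subgroup and let $c$ be its set of transpositions. We let $X_k=X_k^G(F)$ be the space of principal $G$-bundles on $F\setminus P$, for varying $P\in\Conf_k(F)$, that are trivialised over $Q$ and have monodromy in $c$ around each point of $P$. It is a finite cover of $\Conf_k(F)$. We put $X=\coprod_kX_k$ and call $k$ the \emph{weight}.

Let $X^\circ\subseteq X$ consist of the bundles with monodromy group $G$. A subscript $\omega$ means that the holonomies along the components of $\partial F\setminus Q$ form a prescribed tuple $\omega$ of elements of $G$. Both conditions select unions of components.
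\end{defn}

\begin{thm}\label{thm:stability}
Let $G=\fS_l$ with $l\ge2$. Assume that $Q$ meets every boundary circle and that the signs of the entries of $\omega$ have product $(-1)^k$. Then $X^\circ_{k,\omega}\to\Conf_k(F)$ is an isomorphism on homology in the stable range for $k$.
\end{thm}

By our conventions, the range is independent of $F$, $Q$ and $\omega$.

\subsection{Adding points and cutting along arcs}\label{subsec:cutting}
For $t\in c$ let $[t]\colon X_k\to X_{k+1}$ add a branch value at the boundary, just beyond an end of $Q_0$, with monodromy $t$ as read from $Q_0$. Let $x_t\colon X_k\to X_{k+2}$ push the bundle away from a small half-disc based on $Q_0$, and insert there two branch values with monodromy $t$. As $t^2=1$, this preserves the trivialisation over $Q$ and the holonomies $\omega$.

We use disjoint supports for different $t$, so the maps $x_t$ commute strictly with one another and with all $[s]$. Sliding along the boundary gives $x_t\simeq[t]^2$. A half twist gives $[s][t]\simeq[t][tst]$, by a homotopy commuting with all the maps $x_u$.

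Now choose disjoint properly embedded arcs in $F$, away from the supports of the $x_t$. Let $F'$ be the complement of thin strips around them. Filter $X$ by the open sets where at most $p$ branch values lie on the arcs. The locus with exactly $p$ such values is a submanifold of codimension $p$ with trivial normal bundle. It is homotopy equivalent to the space $X^{(p)}$ in which these $p$ points are equally spaced on their arcs and all others lie in $F'$. The Thom isomorphism gives the \emph{cutting spectral sequence}
\begin{equation}\label{eq:cut}
E^1_{p,q}=H_q(X^{(p)})\Rightarrow H_{p+q}(X),\qquad d^1=\sum_{j=1}^p(-1)^j(d_j^+-d_j^-),
\end{equation}
where $d_j^+$ and $d_j^-$ push the $j$th point out of its strip to the right and to the left.

On chains, the Thom isomorphism is induced by the map $[-1,1]^p\times X^{(p)}\to X$ moving the $p$ points across the strips. This map commutes with the $x_t$. We may therefore pass to mapping cones or colimits of the $x_t$ in \eqref{eq:cut}. There is an analogous spectral sequence for $\Conf(F)=\coprod_k\Conf_k(F)$, receiving a map from \eqref{eq:cut}.

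\subsection{A vanishing line}\label{subsec:vanishing}
For $c'\subseteq c$ let $K_{c'}$ be the iterated mapping cone, or Koszul complex, of the commuting operators $x_t$, $t\in c'$, on the singular chains of $X$. Define $K^\circ_{c'}$ in the same way from $X^\circ$. These complexes are graded by weight. We call such a complex \emph{small} if its homology in each weight $k$ vanishes in the stable range for $k$.

\begin{lem}\label{lem:small}
For every $G\subseteq\fS_l$, the complexes $K_c$ and $K_c^\circ$ are small.
\end{lem}
\begin{proof}
We may assume $c\ne\emptyset$, as otherwise only weight $0$ occurs. Put $B=2^{|c|+1}|c|$.

\emph{Any product of $B$ operators $[t]$ kills $H_*(K_c)$.} Indeed, $[t]^2$ vanishes on the kernel and cokernel of $x_t$ in $H_*(X)$, so $[t]^4$ kills $H_*(K_{\{t\}})$. Each further cone at most doubles the exponent, so the $2^{|c|+1}$th power of $[t]$ kills $H_*(K_c)$. A word of length $B$ contains some letter $[t]$ that many times, and the relation $[s][t]=[t][tst]$ moves these occurrences to the front.

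\emph{A relative complex.} Let $O\subset F$ be a small half-disc on the boundary, next to $Q_0$ and disjoint from $Q$. Let $X^O\subset X$ be the open set where some branch value lies in the interior of $O$. If $\bD$ is a disc having $O$ as a boundary half-disc, then shrinking $\bD$ into $O$ shows that $\Conf_k(\bD)^O\subset\Conf_k(\bD)$ is a homotopy equivalence for $k\ge1$. The same then holds in every covering space.

Cut $F$ into a disc along arcs avoiding $O$. By the previous paragraph, the relative version of \eqref{eq:cut} for $(X_k,X_k^O)$ is concentrated at $(p,q)=(k,0)$. So $H_*(X_k,X_k^O)$ lives in degree $k$. Each cone shifts degree by $1$ and weight by $2$. Hence the Koszul complex $K'$ of all the $x_t$ on the chains of $(X,X^O)$ has $H_q(K')=0$ in weights above $q+|c|$.

\emph{The complex $K_c$ is small.} Cut instead along one arc, separating a disc $\bD\supset O$ from a copy of $F$. Then $X^{(p)}\cong X(\bD)\times c^p\times X(F)$, and the relative homology of the first factor is $\bQ$, in weight and degree $0$. We obtain
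\[
E^1_{p,q}=\bQ[c^p]\otimes H_q(K_c)\Rightarrow H_{p+q}(K'),\qquad E^2_{0,q}=H_q(K_c)\Big/\sum_t[t]H_q(K_c),
\]
with $c^p$ in weight $p$. Set $I=B+2$ and $J=B+|c|$. Suppose that, for all $j<q$, the group $H_j(K_c)$ vanishes in weights above $Ij+J$. Considering the abutment and the incoming differentials, $E^2_{0,q}$ vanishes in weights above
\[
\max\Big(q+|c|,\ \max_{p\ge2}\big(I(q-p+1)+J+p\big)\Big)\le Iq+J-B.
\]
So $H_q(K_c)$ is generated under the $[t]$ in weights at most $Iq+J-B$. By the first step it vanishes in weights above $Iq+J$, completing the induction.

\emph{The complex $K_c^\circ$ is small.} We use induction on $|G|$. The part of $X^G$ with monodromy group $H$, based at $Q_0$, is a disjoint union of copies of $X^{H,\circ}$. The map $x_t$ replaces $H$ by $\langle H,t\rangle$. Filter $K_c/K_c^\circ$ by the order of $H$. On the graded piece belonging to $H$, the $x_t$ with $t\notin H$ act as zero. That piece is thus a sum of copies of the complex $K^\circ_{c\cap H}$ for the group $H$, shifted in degree by some $j\le|c|$ and in weight by $2j$. Hence $K_c/K_c^\circ$ is small, and so is $K_c^\circ$.
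\end{proof}

\subsection{Nilpotence}\label{subsec:nilpotence}
Let $E\to Y$ be a bundle of connected oriented surfaces, with a marked interval $Y\times[0,1]$ in the fibrewise boundary. Let $\tilde E\to E$ be a finite covering such that every surface $\tilde E_y$ is connected. Let $s,t$ be two sections of this covering over $Y\times[0,1]$.

Form $E^m$ by attaching a row of $m$ squares to the marked interval. The far end of the row is the new marked interval, and $\tilde E$, $s$, $t$ extend trivially. Let $Y_m(E)\to Y$ be the bundle of ordered $m$-tuples in $\tilde E^m_y$ lying over distinct interior points of $E^m_y$. A word $w\in\{s,t\}^m$ gives a section $\sigma_w$ of this bundle, which puts the $j$th point on the sheet $w_j$ over the centre of the $j$th square. For a local system $W$ on $Y$ define
\[
\delta_m=\sum_w(-1)^{\#\{j\,:\,w_j=t\}}(\sigma_w)_*\colon H_i(Y;W)\to H_i(Y_m(E);W).
\]

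\begin{lem}\label{lem:delta}
For all such data, $\delta_{2^{i+1}-1}$ vanishes on $H_i(Y;W)$.
\end{lem}
\begin{proof}
We use induction on $i$, starting from the vacuous case $i=-1$. Let $m=2^i-1$, so that $\delta_m=0$ in degree $i-1$ for all data. Let $\alpha\in H_i(Y;W)$.

Put $B_j=Y_j(E^1)$. Forgetting the first point is a bundle $Y_{j+1}(E)\to B_j$ whose fibres are connected open surfaces. Let $M_j$ be the local system of their first homology groups. The Serre spectral sequence has two rows, and gives a natural exact sequence
\[
H_{i-1}(B_j;W\otimes M_j)\to H_i(Y_{j+1}(E);W)\to H_i(B_j;W).
\]
The class $\delta_1\alpha$ maps to $\alpha-\alpha=0$ on $B_0=Y$, so it comes from some $\beta\in H_{i-1}(Y;W\otimes M_0)$. Each $\sigma_w\colon Y\to B_m$ is covered by a map of bundles that is an inclusion on fibres. Hence $\delta_{m+1}\alpha$ comes from the signed sum
\[
\beta'=\sum_w\pm(\sigma_w)_*\beta\in H_{i-1}(B_m;W\otimes M_m).
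\]

Filling in the punctures over the $m$ points gives an exact sequence of local systems $0\to M'\to M_m\to M_0\to0$ on $B_m$. Here $M'$ is freely spanned by the small loops around these punctures. The image of $\beta'$ with coefficients in $W\otimes M_0$ is $\delta_m\beta=0$. So $\beta'$ comes from some $\gamma\in H_{i-1}(B_m;W\otimes M')$.

Finally, let $E'\to B_m$ be the bundle obtained from $E^{m+1}$ by deleting the $m$ points. By induction, $\delta_m\gamma=0$ in $H_{i-1}(Y_m(E');W\otimes M')$. We have $Y_m(E')\subseteq B_{2m}$, and over this subspace the small loops define a map $M'\to M_{2m}$. By naturality, the resulting image of $\delta_m\gamma$ in $H_i(Y_{2m+1}(E);W)$ is $\delta_{2m+1}\alpha$, which therefore vanishes.
\end{proof}

From now on $G=\fS_l$, and we also view points of $X$ as $l$-sheeted branched covers.

\begin{prop}\label{prop:stable}
For $s,t\in c$, the operator $x_s-x_t$ is nilpotent on each $H_i(X^\circ)$. The map $x_s\colon H_i(X_k^\circ)\to H_i(X_{k+2}^\circ)$ is an isomorphism in the stable range for $k$.
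\end{prop}
\begin{proof}
Take $Y=X_k^\circ$, with fibres $E_y=F\setminus P$ and marked interval $Q_0$. Let $\tilde E_y$ be the covering of unordered pairs of sheets. It is connected because the monodromy group is $\fS_l$, and $s,t$ give sections over $Q_0$.

Fix a nowhere zero vector field on the enlarged surface $F^m\cong F$. A point of $Y_m(E)$ is a cover with $m$ further points, each carrying a pair of sheets. At each of them, make a short slit in the direction of the vector field and glue the two sheets crosswise. This defines a map $Y_m(E)\to X^\circ_{k+2m}$ whose composite with $\sigma_w$ is homotopic to $x_{w_1}\cdots x_{w_m}$. So $(x_s-x_t)^m$ factors through $\delta_m$, and Lemma \ref{lem:delta} proves the first claim.

It follows that $x_s$ is invertible on $H_*(X^\circ)[x_t^{-1}]$. Hence $H_*(K^\circ_{c'})[x_t^{-1}]=0$ for every non-empty $c'\subseteq c$. Suppose that $t\notin c'$ and that $K^\circ_{c'\cup\{t\}}$ is small. Then $x_t$ is injective on $H_*(K^\circ_{c'})$ in the stable range. Since every class is killed by a power of $x_t$, the complex $K^\circ_{c'}$ is small too. Starting from Lemma \ref{lem:small} and descending, we find that $K^\circ_{\{s\}}$ is small, which is the second claim.
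\end{proof}

\subsection{The stable value}
Let $\Gamma$ be the group with generators $[t]$, $t\in c$, and relations $[s][t]=[t][tst]$. The squares $[t]^2$ are central and conjugate to each other, so they all equal one element $z$. The quotient $\Gamma/\langle z\rangle$ is generated by the adjacent transpositions, which satisfy the Coxeter relations, so it is $\fS_l$. Thus
\[
\Gamma=\{(k,\sigma)\in\bZ\times\fS_l:\ \mathrm{sgn}(\sigma)=(-1)^k\}.
\]
For $\Lambda=\Gamma$ or $\fS_l$, let $R(\Lambda)$ be the complex with $R_p(\Lambda)=\bQ[\Lambda\times c^p]$ and differential $\sum_j(-1)^j(d_j^+-d_j^-)$, where
\begin{equation}\label{eq:faces}
\begin{split}
d_j^+(u;t_1,\dots,t_p)&=(u;t_1,\dots,t_{j-1},t_{j+1},\dots,t_p),\\
d_j^-(u;t_1,\dots,t_p)&=(u[t_j];t_jt_1t_j,\dots,t_jt_{j-1}t_j,t_{j+1},\dots,t_p).
\end{split}
\end{equation}
These formulas describe pushing a point out of a vertical strip. The points are numbered upwards, $u$ is the holonomy up the left side, and $t_j$ is read from the top along the left side.

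Replacing $c$ by a point, $\fS_l$ by the trivial group and $\Gamma$ by $\bZ$ gives complexes $\bar R(1)$ and $\bar R(\bZ)$. The former is $\bQ$ in each degree $p\ge0$, with zero differential.

\begin{lem}\label{lem:rack}
The maps $R(\fS_l)\to\bar R(1)$ and $R(\Gamma)\to\bar R(\bZ)$ are quasi-isomorphisms.
\end{lem}
\begin{proof}
The group $\Lambda$ acts on $R=R(\Lambda)$ on the right, multiplying $u$ and conjugating all $t_j$. Writing $R_{p+1}=R_p\otimes\bQ[c]$, we have
\[
d(y\otimes t)=dy\otimes t+(-1)^{p+1}(y-y\cdot[t]).
\]
So $\Lambda$ acts trivially on homology. For $\Lambda=\fS_l$, taking coinvariants is exact and kills the last term. Since $c$ is a single conjugacy class, we get
\[
H_{p+1}(R)=H_{p+1}(R_\Lambda)=(H_p(R)\otimes\bQ[c])_\Lambda=H_p(R).
\]
These identifications preserve the sum of coefficients, and $H_0(R)=\bQ$. This proves the first claim.

The operator $z-1$ on $R(\Gamma)$ is injective with cokernel $R(\fS_l)$, and it is zero on homology. This gives exact sequences
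\[
0\to H_p(R(\Gamma))\to H_p(R(\fS_l))\to H_{p-1}(R(\Gamma))\to0.
\]
The sign homomorphism maps them to the corresponding sequences for $l=2$, where $R(\Gamma)=\bar R(\bZ)$. The middle maps are isomorphisms by the first claim, so the second follows by induction on $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
Let $\hat H(X)$ be $H_*(X)$ with all $x_t$ inverted. Define $\hat H(\Conf(F))$ by inverting the addition of two points. The product of all $x_t$ maps $X$ into $X^\circ$, so $\hat H(X)=\hat H(X^\circ)$. We shall prove that
\begin{equation}\label{eq:hat}
\hat H(X)_{k,\omega}\to\hat H(\Conf(F))_k
\end{equation}
is an isomorphism. This suffices: in the stable range, Proposition \ref{prop:stable} then shows that $X^\circ_{k,\omega}$ is non-empty and that $H_i(X^\circ_{k,\omega})\to H_i(\Conf_k(F))$ is injective, and the transfer shows that it is surjective.

\emph{The disc.} Let $F=\bD$. Once $\omega$ is fixed, the trivialisation over $Q_0$ determines the others, so we may assume $Q=Q_0$. Weight and boundary monodromy split $\hat H(X)$ into summands indexed by $\Gamma$. The operators $[t]$ are invertible, and define an action of $\Gamma$ that permutes the summands simply transitively. We use it to identify every summand with $V:=\hat H(X)_{0,1}$, so that each $[t]$ becomes the identity of $V$. Likewise we identify all weights of $\hat H(\Conf(\bD))$ with one graded vector space $\bar V$.

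The map $V\to\bar V$ is surjective by transfer, and each $V_q$ is finite-dimensional by Proposition \ref{prop:stable}. Every component of $X$ is reached from the trivial cover by operators $[t]$, so $V_0=\bar V_0=\bQ$.

Cut $\bD$ into a left and a right disc along a vertical arc with top end in $Q_0$. Place a copy of each $x_t$ on either side, and take the colimit along the product of all these maps. Both copies of $x_t$ act in the same way on $H_*(X)$, so the abutment of \eqref{eq:cut} becomes $\hat H(X)$. Restrict to weight $0$ and trivial boundary monodromy. We have $X^{(p)}\cong X(\bD)\times c^p\times X(\bD)$. The index $u\in\Gamma$ of the left factor, together with $t_1,\dots,t_p$, determines the index of the right factor. By \eqref{eq:faces}, the map of $E^1$-pages is
\[
R(\Gamma)\otimes V\otimes V\to\bar R(\bZ)\otimes\bar V\otimes\bar V.
\]
It is surjective, and by Lemma \ref{lem:rack} it remains so on $E^2$. The underlying map of filtered chain complexes is surjective at each filtration level, as it is induced by surjective coverings. Its kernel therefore has a spectral sequence
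\[
E^2_{p,q}=H_p(R(\Gamma))\otimes\ker(V\otimes V\to\bar V\otimes\bar V)_q\Rightarrow\ker(V\to\bar V)_{p+q}.
\]
Suppose that $q$ is minimal with $M:=\ker(V_q\to\bar V_q)\ne0$. Then $q\ge1$, the rows below $q$ vanish, and $E^2_{0,q}=M\oplus M$. Hence $M\cong M\oplus M$, contradicting finite-dimensionality. So $V\cong\bar V$.

\emph{General surfaces.} Since $Q$ meets every boundary circle, we can cut $F$ into a disc $F'$ along some number $a$ of strips with both ends in $Q$. A cover of one strip, trivialised at both ends and branched at $p$ given points, is an element of $\fS_l\times c^p$. Such data for all strips, together with $\omega$, prescribe all boundary holonomies of $F'$, and the parity condition for $F'$ is equivalent to the one for $F$.

By the case of the disc, each choice of strip data contributes one copy of $\bar V$ to \eqref{eq:cut}. Adding a point to a configuration in a disc does not depend, up to homotopy, on where it enters. So the map of $E^1$-pages converging to \eqref{eq:hat} is the map of complexes
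\[
R(\fS_l)^{\otimes a}\otimes\bar V\to\bar R(1)^{\otimes a}\otimes\bar V.
\]
By Lemma \ref{lem:rack} it induces an isomorphism on $E^2$.
\end{proof}

\section{Proofs of the main theorems}
We return to the notation of Section \ref{sec:stacks}.

\subsection{Comparison of global and local covers}\label{subsec:comparison}
\begin{prop}\label{prop:comparison}
The map $r^*\colon H^i(\cL)\to H^i(\cU)\cong H^i(\fF_{h,e}\ccH_{g,d})$ is an isomorphism in the stable range for $n$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:towers}(3) we may replace $\cU$ by $\cT^\circ$.

We first show that $f\colon\cT^\circ_{\uk}\to\Conf_{\uk}$ is a cohomology isomorphism in the stable range for $k_1$. Take a point of $\Conf_{\uk}$ and mark one of its simple points. Let $F\subset D$ be the complement of small open discs around the marked point and around all non-simple points. Let $Q$ consist of one interval in each boundary circle, and choose $\omega$ in the prescribed conjugacy classes. Since $n$ is even, Theorem \ref{thm:stability} applies to $X^\circ_{k_1-1,\omega}(F)$. By the Riemann existence theorem, this space surjects onto the restriction of $\cT^\circ_{\uk}$ to $\Conf_{k_1-1}(F)$.

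In particular $f$ is surjective once $k_1$ exceeds a constant depending only on $l$. Then $Rf_*\bQ=\bQ\oplus W$ for a local system $W$. By Theorem \ref{thm:stability} and transfer, $H^i(\Conf_{k_1-1}(F);W)$ vanishes in the stable range for $k_1$. Consider the finite cover of $\Conf_{\uk}$ on which one simple point is marked. Forgetting the unmarked simple points makes it a bundle with fibres equivalent to $\Conf_{k_1-1}(F)$. By the Leray spectral sequence and transfer, $H^i(\Conf_{\uk};W)$ vanishes in the same range, as claimed.

Together with Lemma \ref{lem:strata}, this shows that the relative cohomology of the map $\cT^\circ_{\uk}\to\cL_{\uk}$ vanishes in degrees below $(k_1-J)/I$. For $k_1\le J$ this is vacuous, so it holds for every stratum.

Since $r$ is smooth, the normal bundle of $\cT^\circ_{\uk}$ is the pullback of that of $\cL_{\uk}$. Hence $r$ is compatible with the Thom--Gysin sequences that add one stratum at a time. The stratum $\uk$ thus contributes to the relative cohomology of $\cT^\circ\to\cL$ only in degrees at least
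\[
2(n-k)+\frac{k_1-J}{I}\ge\frac{n-J}{I},
\]
where we used \eqref{eq:k1} and $I\ge1$. So $r^*$ is an isomorphism for $i+1<(n-J)/I$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}\label{subsec:A}
Choose $I_d\ge1$ and $J_d\ge2d$ at least as large as the constants of Proposition \ref{prop:comparison} for all divisors $l\ge2$ of $d$. Let $0\le i<(b-J_d)/I_d$. This forces $g\ge2$, so $\cH_{g,d}$ and the $\cT_{h,e}$ are smooth Deligne--Mumford stacks.

By \eqref{eq:numerics} we have $i-4\rho<(n-J_d)/I_d$ for every pair $(h,e)$. Pairs with $i<4\rho$ contribute nothing in degree $i$, and we omit them. For the remaining pairs, $r^*\colon H^{i-4\rho}(\cL_{h,e})\to H^{i-4\rho}(\cU_{h,e})$ is an isomorphism. Using pushforward along the finite maps $\kappa$, define
\[
\Psi=\sum_{h,e}\kappa_*r^*\colon\bigoplus_{h,e}H^{i-4\rho}(\cL_{h,e})\to H^i(\cH_{g,d}).
\]
It suffices to prove that $\Psi$ is an isomorphism.

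We show, by induction on the divisor $e$, that the summands with second index at most $e$ map isomorphically to $H^i(\cV_e)$, for all $i$ in the range. Let $\cV'$ be the open set belonging to the previous divisor, or the empty set if $e=1$. Lemma \ref{lem:towers}(2) gives a Gysin sequence
\[
\cdots\to\bigoplus_hH^{i-4\rho}(\cU_{h,e})\xrightarrow{\kappa_*}H^i(\cV_e)\to H^i(\cV')\to\cdots.
\]
By induction, the summands with second index less than $e$ map isomorphically to $H^i(\cV')$. They do so through $H^i(\cV_e)$, so the restriction map is surjective. The same holds in degree $i-1$, so $\kappa_*$ is injective. The summands with second index $e$ map isomorphically onto its image, since pushforward commutes with restriction to open substacks. This completes the induction.

For the largest proper divisor $e$ we have $\cV_e=\ccH_{g,d}$. Lemma \ref{lem:towers}(3), applied to $(h,e)=(0,1)$, shows that $H^i(\cH_{g,d})\to H^i(\ccH_{g,d})$ is an isomorphism for $i<b-1$. Hence $\Psi$ is an isomorphism. \qed

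\begin{rem}
The isomorphism involves no choices. On the summand $(h,e)=(0,1)$ it is built from pullbacks alone. So, in the stable range, restriction from $\cH_{g,d}$ to $\fF_{0,1}\ccH_{g,d}$ has a section compatible with cup products.
\end{rem}

\subsection{Proof of Theorem \ref{thm:B}}\label{subsec:B}
It remains to compute the cohomology of $\cL$. Only here do we use compactly supported direct images and Poincar\'e--Verdier duality on Artin stacks, for which see \cite{Sun}.

Let $A$ be the associated graded of the centre of $\bQ[\fS_l]$ with respect to $N$. It has a basis of elements $\sca{\lambda}$ of weight $N(\lambda)$. If $N(\mu)=\sum N(\lambda_j)$, the coefficient of $\sca{\mu}$ in $\sca{\lambda_1}\cdots\sca{\lambda_m}$ is the number of factorisations $\sigma=\sigma_1\cdots\sigma_m$ of a fixed $\sigma\in\mu$ with $\sigma_j\in\lambda_j$. Otherwise it is zero.

The algebra $\cA(l)$ of \cite{Bia} is $A$ with weight $j$ placed in cohomological degree $2j$. Factorisation homology $\int_Y$ is the tensor with the homotopy type of $Y$ in commutative algebras. Thus $(\int_Y\cA(l))_n\simeq(\int_YA)_n[-2n]$.

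If $n\le0$, the range in Theorem \ref{thm:B} consists of negative degrees, where both sides vanish. So assume $n\ge1$.

For a Hausdorff space $Y$ define a sheaf $\cG$ on the symmetric power $\SP^nY$ as follows. Its stalk at $\sum n_yy$ is $\bigotimes_yA_{n_y}^\vee$. A germ extends to nearby divisors, in which each $y$ has split into a cluster, by the transposes of the multiplication maps. This is consistent because $A$ is associative and commutative. Working fibrewise gives a sheaf $\cG$ on $\cS$. Its stalk at $\xi$ has a basis $e_\tau$, dual to the tensors of elements $\sca\lambda$, indexed by the colourings $\tau$ of $\xi$ in which a point of multiplicity $a$ receives a class of norm $a$.

The next lemma is a standard description of factorisation homology, compare \cite{Ho}.

\begin{lem}\label{lem:loday}
There is an equivalence $(Rp_*\cG)^\vee\simeq(\int_{\fp_{h,e}}A)_n$ of parametrised spectra over $\cB$.
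\end{lem}
\begin{proof}
Put $\Phi(Y)=\colim R\Gamma(\SP^nY_0;\cG)^\vee$, the colimit running over compact subsets $Y_0\subseteq Y$. Multiplying along the fibres of a map makes $\Phi$ a covariant functor. It is homotopy invariant: a homotopy of maps $Y_0\to Y'$ gives a map $\SP^nY_0\times[0,1]\to\SP^nY'$, together with a morphism from the pullback of $\cG$ to $\cG\boxtimes\bQ$.

For a finite simplicial set $K$ we have $\SP^n|K|=|\SP^nK|$, and $\cG$ is constant on the open cells. The stalk over the cell $\sum n_\sigma\sigma\in\SP^nK_q$ is $\bigotimes A_{n_\sigma}^\vee$, and passing to a face multiplies the factors that collide. So the cellular complex computing $\Phi(|K|)$ is the normalised complex of $[q]\mapsto(A^{\otimes K_q})_n$. By filtered colimits this holds naturally for all $K$.

This is the Loday complex \cite{Pir}. It computes $(\int_{|K|}A)_n$, because $\int$ sends a set to the corresponding tensor power and preserves geometric realisations. Taking for $K$ the singular set of $Y$ gives an equivalence $\Phi(Y)\simeq(\int_YA)_n$, natural in Hausdorff spaces of CW homotopy type.

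For a simplex $\Delta\to\cB$, apply this to the total space $Y$ of the family of curves over $\Delta$. Restriction from $\SP^nY$ to the fibrewise symmetric power is an equivalence on $R\Gamma(-;\cG)$, since both sides restrict isomorphically to a single fibre. These equivalences are natural in the simplex, which proves the lemma.
\end{proof}

\begin{lem}\label{lem:P}
Let $\pi\colon\cL\to\cS$ be the projection. Then $\cP:=R\pi_!\bQ[-2n]$ is isomorphic to the subsheaf of $\cG$ spanned by those $e_\tau$ for which $\tau$ is the type of a cover in $\cT$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:strata}, $r$ has relative dimension $n$, and the reduced fibres of $\pi$ consist of one stack $B\Aut(Z)$ for each type that occurs. The compactly supported cohomology of $B\Aut(Z)$ is $\bQ$ in degree $-2n$. It has a generator $e'_\tau$, obtained by integrating $1$ along the map from a point. So $\cP$ is a sheaf whose stalks have bases $e'_\tau$. We must check that $e'_\tau$ and $e_\tau$ extend to nearby divisors by the same formula.

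A cover of type $\tau$ has the usual analytic chart $W\to\cT$ over a chart of $\cB$. It replaces $z=w^m$, at each ramification point, by the miniversal unfolding
\[
z=w^m+a_2w^{m-2}+\dots+a_m.
\]
The branch divisor map $\beta\colon W\to\cS$ is finite near the origin. Integration along the smooth map $W\to\cL$ gives a morphism of sheaves $\beta_!\bQ\to\cP$. By base change, it sends the indicator function of a point of type $\tau'$ to $e'_{\tau'}$. The indicator function of the origin extends to the constant function $1$ near the origin. Hence, at a nearby divisor $\xi'$, the coefficient of $e'_{\tau'}$ in the extension of $e'_\tau$ is the number of points of $\beta^{-1}(\xi')$ of type $\tau'$ near the origin.

By the Riemann existence theorem, polynomials of the above form with given critical values correspond bijectively to factorisations of a fixed $m$-cycle in which the norms add up, see \cite[Chapter 5]{LZ}. The coefficients tend to zero with the critical values. Moreover, in any factorisation of a permutation with additive norms, all factors preserve its cycles as sets. So the number in question is the product, over the clusters of $\xi'$, of the structure constants of $A$. This is the coefficient of $e_{\tau'}$ in the extension of $e_\tau$.
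\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The map $p\pi\colon\cL\to\cB$ is smooth of relative dimension $0$, and $p$ is proper. Duality gives $R(p\pi)_*\bQ\simeq(Rp_*\cP)^\vee[-2n]$. By Lemmas \ref{lem:loday} and \ref{lem:P}, the inclusion $\cP\subseteq\cG$ dualises to a map
\begin{equation}\label{eq:B}
\Big(\int_{\fp_{h,e}}\cA(l)\Big)_n\to R(p\pi)_*\bQ
\end{equation}
with fibre $(Rp_*(\cG/\cP))^\vee[-2n]$.

We saw in the proof of Proposition \ref{prop:comparison} that every type with $k_1>J$ occurs. By \eqref{eq:k1}, the sheaf $\cG/\cP$ is therefore supported on divisors with at most $(n+J)/2$ distinct points. In each fibre of $p$ these form a closed subvariety of real dimension at most $n+J$. So the fibre of \eqref{eq:B} lives in cohomological degrees at least $n-J$, and so do its derived global sections.

Thus \eqref{eq:B} induces a map to $R\Gamma(\cL;\bQ)$ that is an isomorphism on $H^i$ for $i<n-J-1$. Composing it with the map of Proposition \ref{prop:comparison} proves the theorem.
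\end{proof}

\end{document}
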